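\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Dynamical degrees over finite fields]{Dynamical degrees of plane Cremona transformations are attained over finite fields}
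\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dynamical degree of a birational map of the plane defined over $\Q$ can drop modulo every prime of good reduction. We show that finite fields nevertheless miss no dynamical degree. Every number that occurs as the dynamical degree of a plane Cremona transformation over some field occurs over a finite field of characteristic $p$, for all but finitely many $p$, and a fixed power of it occurs in every characteristic. In particular, the complex dynamical spectrum is the union of the dynamical spectra of the prime fields $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}

The dynamical degree of a birational map $f$ of the projective plane over a field $\k$ is the number $\lambda(f)=\lim_n\deg(f^n)^{1/n}$. The \emph{dynamical spectrum} of the plane over $\k$ is the set
\[
\Lambda(\k)=\{\lambda(f)\mid f\in\Bir(\p^2_\k)\}\subset[1,\infty).
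\]
Its elements other than $1$ are Pisot or Salem numbers \cite{DF01}. Blanc and Cantat proved that $\Lambda(\k)$ is well ordered, and that it is closed when $\k$ is algebraically closed and uncountable \cite{BC16}. The set $\Lambda(\C)$ contains the spectral radii of all elements of the Weyl groups of the blow-ups of the plane \cite{U16}, and its order type is $\omega^\omega$ \cite{B24}.

We are interested in how the spectrum depends on the field, and above all in the question whether every dynamical degree already occurs over a finite field. If $f$ is conjugate to an automorphism of a projective surface, it is enough to specialise its coefficients. For other maps this does not work. Their dynamical degree depends on the fact that the orbits of contracted curves never reach an indeterminacy point, which amounts to infinitely many inequalities. Xie showed that, for $f$ defined over $\Q$, the dynamical degrees of the reductions $f_p$ converge to $\lambda(f)$, but he also gave an example in which $\lambda(f_p)<\lambda(f)$ for every prime of good reduction \cite{X15}. So reduction only shows that the values obtained over finite fields approximate the others. We show that they are all attained, provided that one changes the map.

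\begin{theorem}\label{thm1}
Let $K$ be any field and let $\lambda\in\Lambda(K)$. There is a number field $F$ such that $\lambda\in\Lambda(F)$ and such that $\lambda\in\Lambda(\OO_F/\mathfrak p)$ for all but finitely many maximal ideals $\mathfrak p$ of the ring of integers $\OO_F$.

In particular, $\lambda\in\Lambda(\overline{\F}_p)$ for all but finitely many primes $p$.
\end{theorem}

The field $K$ may have positive characteristic, and the statement then moves a dynamical degree from one positive characteristic to almost all the others. Theorem~\ref{thm1} has the following consequence.

\begin{corollary}\label{cor1}
We have
\[
\bigcup_{p\ \mathrm{prime}}\Lambda(\F_p)=\Lambda(\C)=\bigcup_{K\ \mathrm{field}}\Lambda(K).
\]
In particular, the set of dynamical degrees of plane Cremona transformations over finite fields is closed in $\R$. Moreover, the dynamical degree of any birational self-map of any projective surface is the dynamical degree of a birational self-map of a surface over a finite field.
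\end{corollary}

The finitely many exceptional characteristics disappear if one allows a power.

\begin{theorem}\label{thm2}
Let $K$ be any field and let $\lambda\in\Lambda(K)$. There is an integer $m\geq1$ such that $\lambda^m\in\Lambda(\overline{\F}_p)$ for every prime $p$.
\end{theorem}

The dynamical degree of an automorphism of a projective surface is a Galois conjugate of its inverse. The remaining values are those to which specialisation does not apply, and for them we obtain a more precise statement.

\begin{proposition}\label{prop:pisot}
Let $K$ be any field and let $\lambda\in\Lambda(K)$ be a number that is not a Galois conjugate of $1/\lambda$. For every sufficiently large prime $m$, Theorem~\ref{thm1} holds with the cyclotomic field $F=\Q(\zeta_m)$ and Theorem~\ref{thm2} holds with the exponent $m$. The set of primes $p$ such that $\lambda\in\Lambda(\F_p)$ has density one.
\end{proposition}

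We do not prove that the set of exceptional primes in Theorem~\ref{thm1} is empty. In particular, we do not decide whether $\Lambda(\overline{\F}_p)$ is closed for a fixed prime $p$; see Remark~\ref{rmk:limit}.

The maps that we construct preserve a cubic curve. Realising elements of Weyl groups by blowing up points of a cubic is a method of Harbourne and McMullen \cite{H85,M07}, developed further by Diller and Uehara \cite{D11,U16}; the role of the roots that restrict trivially to the cubic goes back to \cite{L81,H85}. We apply this method to the infinite Weyl group of \cite{BC16}. Over a finite field, infinitely many roots necessarily restrict trivially. The main point is that only the roots whose mirrors cross the axis of the given element can affect the dynamical degree, and that these form finitely many explicit families, which can be avoided all at once.

\section{The infinite Weyl group}\label{sec:weyl}

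\subsection{Lattices and roots}

Let $I$ be a set with at least four elements, not containing the symbol $0$. We put
\[
Z_I=\Z e_0\oplus\bigoplus_{i\in I}\Z e_i,
\]
with the symmetric bilinear form for which this basis is orthogonal, $e_0^2=1$ and $e_i^2=-1$. Let $\omega\colon Z_I\to\Z$ be the linear form given by $\omega(e_0)=3$ and $\omega(e_i)=1$. A vector $\rho$ with $\rho^2=-2$ defines a reflection $s_\rho(x)=x+(x\cdot\rho)\rho$.

\begin{definition}
The \emph{Weyl group} $W(I)$ is the group of isometries of $Z_I$ generated by all permutations of $I$, finitely supported or not, and by the reflections in the vectors $e_0-e_i-e_j-e_k$ with $i,j,k\in I$ distinct. A \emph{root} is an element of the $W(I)$-orbit of $e_i-e_j$, where $i\neq j$ are in $I$.
\end{definition}

The group $W(I)$ preserves $\omega$. Each of its elements can be written
\begin{equation}\label{eq:decomposition}
w=\pi u,
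\end{equation}
where $\pi$ is a permutation of $I$ and $u\in W(J_0)$ for a finite subset $J_0\subset I$; here $u$ fixes $e_i$ for $i\notin J_0$. For finite $I$, the group $W(I)$ is the usual Coxeter group of the blow-up of $|I|$ points of the plane. We use the following standard facts.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item\label{st:positive} We have $ve_0\cdot v'e_i\geq0$ for all $v,v'\in W(I)$ and $i\in I$.
\item\label{st:parabolic} If $I\subset I'$, the roots of $Z_{I'}$ that lie in $Z_I$ are the roots of $Z_I$.
\item\label{st:cremona} Let $K$ be algebraically closed and let $B$ be the set of all points of $\p^2_K$, proper or infinitely near. Then $\Bir(\p^2_K)$ acts by pull-back on the Picard--Manin lattice $Z_B$, we have $f^*\in W(B)$, and $\deg(f^n)=e_0\cdot(f^*)^ne_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements only involve finitely many indices. On the blow-up of very general complex points, $ve_0$ is nef and $v'e_i$ is the class of an exceptional curve \cite{N60}, which gives \eqref{st:positive}. Statement \eqref{st:parabolic} is the description of the roots of a standard parabolic subgroup of a Coxeter group. Statement \eqref{st:cremona} follows from the Noether--Castelnuovo theorem; see \cite{BC16}.
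\end{proof}

\subsection{The action on hyperbolic space}

Let $\mathcal H$ be the space of square-summable real combinations of $e_0$ and the $e_i$, with its Hilbert norm $\|\cdot\|$. The group $W(I)$ acts by isometries on the hyperbolic space
\[
\Hyp=\{x\in\mathcal H\mid x^2=1,\ x\cdot e_0>0\},\qquad \cosh\dist(x,y)=x\cdot y.
\]
For $w\in W(I)$ we put $\lambda(w)=\lim_n(e_0\cdot w^ne_0)^{1/n}$. If $\lambda=\lambda(w)>1$, then $w$ is loxodromic, see \cite{C11,BC16}. This means that there are isotropic vectors $\theta_\pm$ with
\begin{equation}\label{eq:theta}
w\theta_\pm=\lambda^{\pm1}\theta_\pm,\qquad \theta_\pm=\lim_{n\to\infty}\lambda^{-n}w^{\pm n}e_0,
\end{equation}
and that the orthogonal complement of the plane they span is negative definite. The \emph{axis} of $w$ is the set of points of $\Hyp$ that are positive combinations of $\theta_+$ and $\theta_-$. It is a geodesic line, which $w$ translates by $\log\lambda$.

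\begin{definition}
Let $w\in W(I)$ be loxodromic. A root $\rho$ is \emph{crossing} for $w$ if $(\rho\cdot\theta_+)(\rho\cdot\theta_-)<0$.
\end{definition}

A crossing root is orthogonal to exactly one point of the axis. The set of crossing roots is invariant under $\pm w$, and it is the same for $w$ and for its positive powers.

\begin{lemma}\label{lem:exceptional}
Let $w$ be loxodromic. Then $e_i\cdot\theta_\pm\geq0$ for all $i\in I$. If $\varepsilon-e_i$ is a root and $\varepsilon\cdot e_i=0$, then $\varepsilon\cdot\theta_\pm\geq0$.
\end{lemma}

\begin{proof}
The reflection in $\varepsilon-e_i$ sends $e_i$ to $\varepsilon$. Both claims therefore follow from Lemma~\ref{lem:standard}\eqref{st:positive} and \eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{lem:chamber}
Let $\varphi$ be a homomorphism from $Z_I$ to an abelian group, and let $N$ be the group generated by the reflections in the roots contained in $\ker\varphi$. Let $x,y\in\Hyp$ satisfy $(x\cdot\rho)(y\cdot\rho)\geq0$ for every root $\rho\in\ker\varphi$. Then $x\cdot ry\geq x\cdot y$ for all $r\in N$.
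\end{lemma}

\begin{proof}
The element $r$ lies in a subgroup $N'$ generated by finitely many of these reflections, whose roots lie in $Z_J$ for a finite set $J$. This subgroup fixes the orthogonal complement of $Z_J$ pointwise. We may thus replace $x$ and $y$ by their normalised orthogonal projections to $Z_J\otimes\R$.

Now $N'$ is a discrete reflection group of a finite-dimensional hyperbolic space. It preserves $\varphi$, so its mirrors are orthogonal to roots in $\ker\varphi$, and none of them strictly separates $x$ from $y$. Hence any closed chamber containing the midpoint of $x$ and $y$ contains both points. The folding map onto this chamber is $N'$-invariant and does not increase distances, so $\dist(x,ry)\geq\dist(x,y)$.
\end{proof}

\section{Transformations preserving a cubic}\label{sec:cubic}

In this section, $\k$ is a perfect field and $C$ is a geometrically integral plane cubic over $\k$, which we view as an abstract curve. We write $C^\circ(\k)$ for the set of its smooth $\k$-points. Every line bundle of degree one on $C$ is of the form $\OO_C(a)$ for a unique $a\in C^\circ(\k)$, and every line bundle of degree three embeds $C$ as a plane cubic.

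\begin{proposition}\label{prop:realisation}
Let $I$ be countable and let $w\in W(I)$ be loxodromic. Suppose that there are a homomorphism $\varphi\colon Z_I\to\Pic(C)$ and an automorphism $\gamma$ of $C$ such that
\begin{enumerate}
\item\label{real:degree} $\deg\varphi(x)=\omega(x)$ for all $x\in Z_I$,
\item\label{real:equivariant} $\varphi\circ w=\gamma^*\circ\varphi$,
\item\label{real:crossing} $\ker\varphi$ contains no crossing root.
\end{enumerate}
Then there is $g\in\Bir(\p^2_\k)$ that preserves a cubic isomorphic to $C$ and satisfies $\lambda(g)=\lambda(w)$.
\end{proposition}

We allow $\varphi$ to vanish on infinitely many roots. For this reason $g^*$ will in general differ from $w$. We first set up the geometry and prove two lemmas.

\subsection{Adapted maps}

Let $\iota\colon C\to\p^2_\k$ be an embedding onto a cubic. For $a\in C^\circ(\k)$, we blow up $\iota(a)$, then the point above it on the strict transform of $\iota(C)$, and so on. We denote by $B(\iota)$ the set of all points obtained in this way. It is indexed by $C^\circ(\k)\times\N$. A finite subset of $B(\iota)$ is a \emph{cluster} if, together with $(a,n)$, it contains all $(a,n')$ with $n'<n$.

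On the blow-up of a cluster, the strict transform of $\iota(C)$ is isomorphic to $C$ and is an anticanonical divisor. Restriction to this curve gives a homomorphism
\[
\res_\iota\colon Z_{B(\iota)}\to\Pic(C),\qquad e_0\mapsto\iota^*\OO(1),\quad e_{(a,n)}\mapsto\OO_C(a).
\]
We view $Z_{B(\iota)}$ as a sublattice of the Picard--Manin lattice over $\overline\k$.

\begin{definition}
A map $h\in\Bir(\p^2_\k)$ is \emph{adapted} to $\iota$ if $h\iota$ is an embedding onto a cubic, $h^*$ maps $Z_{B(h\iota)}$ onto $Z_{B(\iota)}$, and $\res_\iota\circ h^*=\res_{h\iota}$.
\end{definition}

Linear maps are adapted to every $\iota$. If $h$ is adapted to $\iota$ and $h'$ is adapted to $h\iota$, then $h'h$ is adapted to $\iota$.

\begin{lemma}\label{lem:quadratic}
Let $\{i,j,k\}\subset B(\iota)$ be a cluster of three points and put $\alpha=e_0-e_i-e_j-e_k$. Suppose that $\res_\iota(\alpha)$ is non-trivial. Then there is a quadratic map $q$ adapted to $\iota$ such that $q^*=s_\alpha\beta$ on $Z_{B(q\iota)}$, where $\beta$ is induced by a bijection $B(q\iota)\to B(\iota)$.
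\end{lemma}

\begin{proof}
The cluster corresponds to a subscheme of length three of the smooth locus of $\iota(C)$. It is not contained in a line, since $\res_\iota(\alpha)$ is non-trivial. The conics through it therefore define a quadratic Cremona transformation $q$. Let $S$ be the blow-up of the cluster. Then $q$ lifts to a morphism $S\to\p^2$, which is a composition of three contractions of $(-1)$-curves defined over $\k$. The pull-back of a line has class $s_\alpha e_0$, and the three exceptional classes are $s_\alpha e_i,s_\alpha e_j,s_\alpha e_k$.

At each step the image of $C$ is an integral anticanonical curve, so it meets the contracted curve transversally in one smooth point. Hence $q\iota$ is an embedding onto a cubic, and $S$ is also the blow-up of a cluster of $B(q\iota)$. The remaining points of $B(\iota)$ and the remaining points of $B(q\iota)$ are both identified with the points of $S$, proper or infinitely near, lying on $C$ above $C^\circ(\k)$. This gives $\beta$. The two restriction maps agree, because both are given by restriction to the same curve on blow-ups of $S$.
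\end{proof}

The next lemma is classical, see \cite{L81,H85}.

\begin{lemma}\label{lem:effective}
Let $S$ be the blow-up of a cluster of $B(\iota)$ and let $\rho\in\Pic(S)$ be a root such that $\res_\iota(\rho)$ is trivial. Then $\rho$ or $-\rho$ is effective.
\end{lemma}

\begin{proof}
We may assume that $\rho\cdot e_0\geq0$ and that $-\rho$ is not effective. Serre duality gives $H^2(S,\rho)=0$ and $H^2(S,\rho+K_S)=0$. The exact sequence
\[
0\to\OO_S(\rho+K_S)\to\OO_S(\rho)\to\OO_C\to0
\]
then shows that $H^1(S,\rho)$ surjects onto $H^1(C,\OO_C)\neq0$. By Riemann--Roch we have $\chi(S,\rho)=0$, so $h^0(S,\rho)=h^1(S,\rho)>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:realisation}}

\begin{proof}[Proof of Proposition~\ref{prop:realisation}]
{\bf Step 1: we may assume that $I=B(\iota)$ and $\varphi=\res_\iota$.}
We add a disjoint copy of $C^\circ(\k)\times\N$ to $I$, and we extend $\varphi$ and $w$ by
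\[
\varphi(e_{(a,n)})=\OO_C(a),\qquad we_{(a,n)}=e_{(\gamma^{-1}(a),n)}.
\]
This preserves \eqref{real:degree} and \eqref{real:equivariant}, and it changes neither $\lambda(w)$ nor $\theta_\pm$.

Let us check that it creates no crossing root. Write a crossing root of the enlarged lattice as $\rho=\varepsilon+\rho'$, with $\varepsilon$ in the old lattice and $\rho'$ in the span of the new basis vectors. The numbers $\varepsilon\cdot\theta_\pm=\rho\cdot\theta_\pm$ have opposite signs. So $\varepsilon$ is non-zero and orthogonal to a point of $\Hyp$, and hence $\varepsilon^2<0$. If $\rho'\neq0$, then $\rho^2=-2$ forces $\rho'=-e_i$ for some $i$, after possibly changing the sign of $\rho$. This contradicts Lemma~\ref{lem:exceptional}. Thus $\rho$ is a root of the old lattice by Lemma~\ref{lem:standard}\eqref{st:parabolic}, and \eqref{real:crossing} still holds.

Let $\iota$ be the embedding given by $\varphi(e_0)$. For every $a\in C^\circ(\k)$, the set of $i\in I$ with $\varphi(e_i)=\OO_C(a)$ is now countably infinite. We can therefore identify $I$ with $B(\iota)$ in such a way that $\varphi=\res_\iota$.

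\smallskip
{\bf Step 2: decomposing the Weyl group.}
Let $N$ be the group generated by the reflections in the roots contained in $\ker\varphi$. We call $v\in W(I)$ \emph{geometric} if there is a map $h$ adapted to $\iota$ such that $h^*=v\beta$ on $Z_{B(h\iota)}$, where $\beta$ is induced by a bijection $B(h\iota)\to I$. Let $\mathcal G$ be the set of geometric elements. We claim that
\[
W(I)=N\mathcal G.
\]

The set $\mathcal G$ contains the identity and is stable under right multiplication by permutations. So it suffices to show that $vs_\alpha\in N\mathcal G$ for $v\in\mathcal G$ and $\alpha=e_0-e_i-e_j-e_k$. Take $h$ and $\beta$ as above, so that $\varphi v\beta=\res_{h\iota}$. By exchanging points of $B(h\iota)$ that lie over the same point of $C$, we find a permutation $\tau$ of $I$ such that $\beta^{-1}\tau\{i,j,k\}$ is a cluster and such that $\tau$ is a product of transpositions $(l\ l')$ with $\varphi(ve_l)=\varphi(ve_{l'})$. In particular $v\tau^{-1}v^{-1}\in N$. With $\alpha'=\tau\alpha$ we have
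\[
vs_\alpha=(v\tau^{-1}v^{-1})\,(vs_{\alpha'})\,\tau.
\]
If $\varphi(v\alpha')$ is trivial, then $vs_{\alpha'}=s_{v\alpha'}v\in N\mathcal G$. Otherwise, Lemma~\ref{lem:quadratic} gives a quadratic map $q$ adapted to $h\iota$, and $qh$ shows that $vs_{\alpha'}$ is geometric. The claim follows.

\smallskip
{\bf Step 3: the map $g$.}
Write $w=rv$ with $r\in N$ and $v\in\mathcal G$, and choose $g$ adapted to $\iota$ with $g^*=v\beta$. Since $\varphi r=\varphi$, we have $\varphi v=\gamma^*\varphi$. In particular,
\[
(g\iota)^*\OO(1)=\varphi(ve_0)=(\iota\gamma)^*\OO(1).
\]
After composing $g$ with a linear map, we thus have $g\iota=\iota\gamma$. So $g$ preserves the cubic $\iota(C)$, the sets $B(g\iota)$ and $B(\iota)=I$ coincide, and $\beta$ is a permutation of $I$. Moreover $\varphi g^*=\res_{\iota\gamma}=\gamma^*\varphi$, which gives $\varphi\beta=\varphi$.

Let $P$ be the group of permutations of $I$ preserving $\varphi$. Both $P$ and $w$ normalise $N$, and the finitely supported elements of $P$ belong to $N$. Note that on any finite subset of $I$, an element of $P$ agrees with a finitely supported one.

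We claim that $w(PN)w^{-1}\subset PN$. Write $w=\pi u$ as in \eqref{eq:decomposition}. Any element of $P$ is a product $\beta_1\beta_2$, where $\beta_1\in N$ and where $\beta_2\in P$ fixes $J_0$ pointwise. Then $w\beta_1w^{-1}\in N$, and $w\beta_2w^{-1}=\pi\beta_2\pi^{-1}$ is a permutation, which preserves $\varphi$ by \eqref{real:equivariant}. This proves the claim.

It follows that $g^*=r^{-1}w\beta\in PNw$, and then that $(g^*)^n\in PNw^n$ for all $n\geq1$. Since vectors of $Z_I$ have finite support, we obtain
\begin{equation}\label{eq:iterates}
(g^n)^*e_0=r_nw^ne_0\quad\text{for some }r_n\in N.
\end{equation}

\smallskip
{\bf Step 4: the degrees of the iterates.}
Let $\rho\in\ker\varphi$ be a root. On the blow-up of a large enough cluster, the classes $e_0$ and $(g^n)^*e_0$ are nef, and one of $\pm\rho$ is effective by Lemma~\ref{lem:effective}. So Lemma~\ref{lem:chamber} applies to these two classes. With \eqref{eq:iterates} it gives
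\[
\deg(g^n)=e_0\cdot(g^n)^*e_0\leq e_0\cdot r_n^{-1}(g^n)^*e_0=e_0\cdot w^ne_0,
\]
and therefore $\lambda(g)\leq\lambda(w)$.

Now let $x$ be a point of the axis of $w$. By \eqref{real:crossing}, Lemma~\ref{lem:chamber} also applies to $x$ and $w^nx$. Hence
\begin{align*}
\dist(e_0,(g^n)^*e_0)&\geq\dist(x,r_nw^nx)-2\dist(e_0,x)\\
&\geq\dist(x,w^nx)-2\dist(e_0,x)\\
&=n\log\lambda(w)-2\dist(e_0,x).
\end{align*}
As $\deg(g^n)=\cosh\dist(e_0,(g^n)^*e_0)$, we conclude that $\lambda(g)\geq\lambda(w)$.
\end{proof}

\section{Roots crossing the axis}\label{sec:crossing}

Let $w=\pi u\in W(I)$ be loxodromic, with $u\in W(J_0)$ as in \eqref{eq:decomposition}, and put $\lambda=\lambda(w)$. Replacing $I$ by the union of the $\pi$-orbits that meet $J_0$ does not change the vectors $w^ne_0$. We therefore assume in this section that $I$ is a finite union of $\pi$-orbits; in particular $I$ is countable. We write $Z=Z_I$.

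Choose a finite set $J\supset J_0$ that contains the finite $\pi$-orbits and meets each infinite orbit in an interval. The complement of $J$ is a finite union of half-orbits. Let $I_+$ be the union of the forward ones and $I_-$ the union of the backward ones. For $i\in I_\pm$ and $n\geq0$ we have $w^{\pm n}e_i=e_{\pi^{\pm n}(i)}$. This has two consequences. First, $Z$ is a finitely generated $\Z[t^{\pm1}]$-module, with $t$ acting by $w$. Second, \eqref{eq:theta} gives
\begin{equation}\label{eq:tails}
e_i\cdot\theta_-=0\quad\text{for }i\in I_+,\qquad e_j\cdot\theta_+=0\quad\text{for }j\in I_-.
\end{equation}

\subsection{Finitely many families}

\begin{lemma}\label{lem:families}
There are a finite set $R$ of crossing roots and a finite set $T\subset Z\times Z$ such that
\begin{enumerate}
\item\label{fam:form} every crossing root is of the form $\pm w^a\rho$ with $\rho\in R$, or of the form $\pm w^a(e-w^ne')$ with $(e,e')\in T$, where $a,n\in\Z$;
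\item\label{fam:pairs} every $(e,e')\in T$ satisfies $e\cdot\theta_+\neq0$ and $e'\cdot\theta_+=0$.
\end{enumerate}
If $\theta_+$ and $\theta_-$ have finite support, one can take $T=\emptyset$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a compact segment of the axis whose translates under the powers of $w$ cover the axis. Let $R_\sigma$ be the set of crossing roots orthogonal to some point of $\sigma$. Every crossing root lies in $w^aR_\sigma$ for some $a$.

The set $R_\sigma$ is bounded for the Hilbert norm. Indeed, let $\rho=de_0+\rho'$ be orthogonal to $x=x_0e_0+x'\in\sigma$, where $\rho'$ and $x'$ are orthogonal to $e_0$. Then $\|\rho'\|^2=d^2+2$ and $\|x'\|^2=x_0^2-1$. The Cauchy--Schwarz inequality gives $d^2x_0^2\leq(d^2+2)(x_0^2-1)$, that is, $d^2\leq2(x_0^2-1)$.

Consider a sequence $(\rho_n)$ of distinct elements of $R_\sigma$, with $\rho_n$ orthogonal to $x_n\in\sigma$. The $\rho_n$ have integer coordinates and bounded norm. After passing to a subsequence, we may therefore assume that $x_n$ converges to some $x\in\sigma$ and that
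\[
\rho_n=\varepsilon+\tau_n,
\]
where $\varepsilon\in Z$ is fixed and the $\tau_n$ are non-zero combinations of the $e_i$, $i\in I$, whose supports are disjoint from that of $\varepsilon$ and eventually avoid every finite set. The $\tau_n$ are bounded and converge weakly to zero, so $\varepsilon\cdot x=0$. Hence $\varepsilon=0$ or $\varepsilon^2<0$. Moreover $\varepsilon^2+\tau_n^2=-2$.

Suppose that $\varepsilon\neq0$. Then $\tau_n=\pm e_i$ for some $i$, and after a change of sign $\rho_n=\varepsilon-e_i$. Lemma~\ref{lem:exceptional} gives $\varepsilon\cdot\theta_\pm\geq0$. Since $x$ is a positive combination of $\theta_+$ and $\theta_-$, both numbers vanish. Then $\rho_n\cdot\theta_\pm=-e_i\cdot\theta_\pm\leq0$, which is impossible for a crossing root.

So $\varepsilon=0$. As $\omega(\rho_n)=0$, we get $\rho_n=e_{i_n}-e_{j_n}$, where $i_n$ and $j_n$ leave every finite set. If $\theta_\pm$ have finite support, such a root is not crossing for large $n$, so in that case $R_\sigma$ is finite. In general, \eqref{eq:tails} shows that for large $n$ one of the two indices lies in $I_+$ and the other in $I_-$.

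We have shown that all but finitely many elements of $R_\sigma$ are of the form $\pm(e_i-e_j)$ with $i\in I_+$ and $j\in I_-$. For such a root, $e_i\cdot\theta_+=(e_i-e_j)\cdot\theta_+\neq0$. The vectors $e_i$ with $i\in I_+\cup I_-$ lie in finitely many $w$-orbits, and the lemma follows.
\end{proof}

\subsection{Avoiding the crossing roots}

\begin{proposition}\label{prop:functional}
There are a number field $F$, a unit $\delta\in\OO_F^*$ and a homomorphism $\psi\colon Z\to\OO_F$ with $\psi\circ w=\delta\psi$ and with the following property: $\psi$ vanishes on no crossing root, and up to units it takes only finitely many values on the crossing roots.

If $\lambda$ is not a Galois conjugate of $1/\lambda$, then for every sufficiently large prime $m$ one can take $F=\Q(\zeta_m)$ and $\delta=\zeta_m$.
\end{proposition}

\begin{proof}
We distinguish two cases, according to the position of the torsion submodule of the $\Z[t^{\pm1}]$-module $Z$.

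\smallskip
{\bf Suppose that some torsion element is not orthogonal to both $\theta_+$ and $\theta_-$.}
Its orbit spans a finite-dimensional $w$-invariant subspace $V\subset Z\otimes\Q$, on which $w$ has $\lambda$ or $\lambda^{-1}$ as an eigenvalue. Since $w$ is an automorphism of the lattice $V\cap Z$, its determinant on $V$ is $\pm1$ and its eigenvalues are algebraic units. On the complexification of $\mathcal H$, the eigenvalues $\lambda^{\pm1}$ of $w$ are simple and all others have modulus one. Hence both $\theta_+$ and $\theta_-$ lie in $V\otimes\R$, and $1/\lambda$ is a Galois conjugate of the unit $\lambda$.

In particular $\theta_\pm$ have finite support, so by Lemma~\ref{lem:families} the crossing roots form finitely many $w$-orbits. Put $F=\Q(\lambda)$ and $\delta=\lambda$, and let $\theta$ be a non-zero multiple of $\theta_-$ with coordinates in $\OO_F$. Then $\psi(x)=x\cdot\theta$ has the required properties. This is the eigenvector construction of \cite{M07}.

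\smallskip
{\bf Suppose that every torsion element is orthogonal to $\theta_+$ and $\theta_-$.}
By the above, this is the case if $\lambda$ is not a Galois conjugate of $1/\lambda$. Let $R$ and $T$ be as in Lemma~\ref{lem:families}. The elements of $R$ and the vectors $e-w^ne'$, with $(e,e')\in T$ and $n\in\Z$, have non-zero product with $\theta_+$. So none of them is torsion.

As $Z$ is finitely generated, there are module homomorphisms $\Psi_1,\dots,\Psi_b\colon Z\to\Z[t^{\pm1}]$ whose common kernel is the torsion submodule. Choose $D\geq1$ such that all exponents of $t$ in the Laurent polynomials $\Psi_j(\rho)$, $\Psi_j(e)$, $\Psi_j(e')$, for $\rho\in R$ and $(e,e')\in T$, lie in $[-D,D]$. The group $\Z^b$ is not contained in a finite union of proper subspaces of $\Q^b$. So there is a combination $\Psi=\sum c_j\Psi_j$ with $c_j\in\Z$ such that
\begin{equation}\label{eq:generic}
\Psi(\rho)\neq0\ \text{ for }\rho\in R,\qquad \Psi(e)\neq t^n\Psi(e')\ \text{ for }(e,e')\in T,\ |n|\leq2D.
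\end{equation}

Let $m>6D$ be a prime, let $\zeta=\zeta_m$, and let $\psi\colon Z\to\Z[\zeta]$ be the evaluation of $\Psi$ at $t=\zeta$. Then $\psi\circ w=\zeta\psi$. The kernel of $\Z[t]/(t^m-1)\to\Z[\zeta]$ consists of the integer multiples of $1+t+\dots+t^{m-1}$. So a Laurent polynomial that has fewer than $m$ terms and vanishes at $\zeta$ is zero modulo $t^m-1$. If in addition its exponents lie in $[-3D,3D]$, it is zero. In particular $\psi(\rho)\neq0$ for $\rho\in R$.

Let $(e,e')\in T$ and suppose that $\psi(e)=\zeta^n\psi(e')$ for some $n\in\Z$. The Laurent polynomial $\Psi(e)-t^n\Psi(e')$ has at most $4D+2<m$ terms, so
\[
\Psi(e)\equiv t^n\Psi(e')\pmod{t^m-1}.
\]
By \eqref{eq:generic}, $\Psi(e)$ and $\Psi(e')$ are not both zero, so neither side of the congruence is zero. Comparing exponents, we see that $n$ is congruent modulo $m$ to an integer $n'$ with $|n'|\leq2D$. Then $\Psi(e)-t^{n'}\Psi(e')$ has exponents in $[-3D,3D]$ and hence is zero, contradicting \eqref{eq:generic}.

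By Lemma~\ref{lem:families}\eqref{fam:form}, the values of $\psi$ on crossing roots are among the numbers $\pm\zeta^a\psi(\rho)$ and $\pm\zeta^a(\psi(e)-\zeta^n\psi(e'))$. These are finitely many, and none of them is zero.
\end{proof}

\section{Proofs of the main results}

The value $\lambda=1$ is attained by the identity over every field, so let $\lambda\in\Lambda(K)$ with $\lambda>1$. By Lemma~\ref{lem:standard}\eqref{st:cremona}, applied over $\overline K$, we have $\lambda=\lambda(w)$ for a loxodromic element $w$ of a Weyl group. We reduce the index set as in Section~\ref{sec:crossing} and take $F,\delta,\psi$ as in Proposition~\ref{prop:functional}.

Call a maximal ideal $\mathfrak p$ of $\OO_F$ \emph{good} if $\psi(\rho)\notin\mathfrak p$ for every crossing root $\rho$. By Proposition~\ref{prop:functional}, all but finitely many maximal ideals are good.

\begin{proof}[Proof of Theorem~\ref{thm1}]
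Let $\k$ be either $F$ or $\OO_F/\mathfrak p$ with $\mathfrak p$ good. Denote by $\bar\psi\colon Z\to\k$ and $\bar\delta\in\k^*$ the images of $\psi$ and $\delta$. Let $C$ be the cuspidal cubic $y^2z=x^3$ over $\k$. There is an isomorphism $\Pic(C)\simeq\Z\times\k$ that sends the smooth point $[a:1:a^3]$ to $(1,a)$. The automorphism $\gamma$ of $C$ given by $a\mapsto\bar\delta^{-1}a$ satisfies $\gamma^*(d,a)=(d,\bar\delta a)$. So $\varphi=(\omega,\bar\psi)$ and $\gamma$ satisfy the three hypotheses of Proposition~\ref{prop:realisation}, and $\lambda\in\Lambda(\k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
A number field embeds into $\C$, and infinitely many primes split completely in it. So Theorem~\ref{thm1} shows that every $\Lambda(K)$ is contained both in $\Lambda(\C)$ and in $\bigcup_p\Lambda(\F_p)$. This gives the two equalities, and $\Lambda(\C)$ is closed by \cite{BC16}.

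Let $f$ be a birational self-map of a projective surface $X$, with $\lambda(f)>1$. We may assume that the ground field is algebraically closed. If $X$ is rational, we apply Theorem~\ref{thm1}. Otherwise $X$ is not ruled, since $f$ would preserve the ruling and have dynamical degree $1$. So $f$ is an automorphism of the minimal model of $X$. We spread out this model, $f$ and an ample class $H$ over a finitely generated ring. The numbers $(f^n)^*H\cdot H$ are constant in the resulting smooth family, so the fibre over any closed point has dynamical degree $\lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose good maximal ideals $\mathfrak q_1,\mathfrak q_2$ of $\OO_F$ whose residue fields are prime fields $\F_{q_1},\F_{q_2}$ with $q_1\neq q_2$. Let $m\geq1$ be such that $\delta^m\equiv1$ modulo both ideals.

Let $p$ be any prime. One of the two ideals, say $\mathfrak q$, has residue characteristic $q\neq p$. Let $\k$ be a finite field of characteristic $p$ containing a primitive $q$-th root of unity. Reducing $\psi$ modulo $\mathfrak q$ and embedding the additive group $\F_q$ into $\k^*$, we obtain a homomorphism $\chi\colon Z\to\k^*$. It satisfies $\chi\circ w^m=\chi$, and its kernel contains no crossing root.

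Let $C$ be a split nodal cubic over $\k$, so that $\Pic(C)\simeq\Z\times\k^*$. Proposition~\ref{prop:realisation} applies to $w^m$, with $\varphi=(\omega,\chi)$ and $\gamma=\mathrm{id}$. It gives $\lambda^m\in\Lambda(\k)\subset\Lambda(\overline{\F}_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pisot}]
By Proposition~\ref{prop:functional}, for every prime $m$ larger than some $m_0$ we can take $F=\Q(\zeta_m)$ and $\delta=\zeta_m$. Then $\delta^m=1$, so the proof of Theorem~\ref{thm2} works with this exponent. Moreover, $\lambda\in\Lambda(\F_p)$ for all but finitely many primes $p\equiv1\pmod m$.

By Dirichlet's theorem, for every $M$ the set of primes $p$ with $\lambda\notin\Lambda(\F_p)$ therefore has upper density at most
\[
\prod_{m_0<m\leq M,\ m\text{ prime}}\Big(1-\frac1{m-1}\Big).
\]
This product tends to zero as $M$ tends to infinity.
\end{proof}

\begin{remark}\label{rmk:limit}
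The construction with a cuspidal cubic cannot be expected to work for all primes. Suppose that $w=\pi u$ with $u\equiv\mathrm{id}$ modulo $p$. Any homomorphism $\psi\colon Z\to\overline{\F}_p$ with $\psi\circ w=\delta\psi$ then satisfies $\psi(e_{\pi(i)})=\delta\psi(e_i)$ for all $i$. Since $\delta$ has finite order, each infinite $\pi$-orbit contains indices $i\in I_+$ and $j\in I_-$ with $\psi(e_i-e_j)=0$. This root is crossing as soon as $e_i\cdot\theta_+$ and $e_j\cdot\theta_-$ are non-zero. This obstructs the method, but it does not exclude other maps with the same dynamical degree.
\end{remark}

The following question thus remains open.

\begin{question}
Is $\Lambda(\overline{\F}_p)=\Lambda(\C)$ for every prime $p$?
\end{question}

\end{document}
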